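\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPol}{\mathit{OPol}_{2n}}
\newcommand{\OHB}{OH(\mathfrak B_{n,n})}
\newcommand{\OZ}{OZ(OH^n_C)}

\title{Elementary computation of the odd center\\ of the odd arc rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

In \cite{Nai}, G.~Naisse constructed odd versions $OH^n_C$ of Khovanov's arc
rings, depending on a choice of signs $C$. He identified their odd center with
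the odd cohomology $\OHB$ of the $(n,n)$ Springer variety, a ring defined by
generators and relations by A.~Lauda and H.~Russell. We give a short proof of
this result, over $\Z$, by direct computation in exterior algebras.

\begin{maintheorem}
For every $n$ and every $C$, the odd center $\OZ$ is an associative graded
ring which is independent of $C$, and there is an explicit isomorphism of
graded rings
\[ s:\OHB\longrightarrow\OZ. \]
\end{maintheorem}

An element of the odd center is a compatible family $(z_a)$ indexed by the
crossingless matchings $a$, where $z_a$ lies in the exterior algebra in which
$x_i=x_j$ for each arc $(i,j)$ of $a$. The map $s$ sends a polynomial to the
family of its images. We write the $z_a$ using only right endpoints of arcs,
and we call the sum of the indices of a monomial its \emph{weight}. There are
three steps.
\begin{enumerate}
\item The map $s$ is well defined. The generating function of the relations is
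a product of linear factors, whose degree is bounded by induction on the arcs.
\item It is injective. The relations reduce every monomial to standard ones,
and a standard monomial of lowest weight survives in one of the $z_a$.
\item It is surjective. In a compatible family, the coefficient of a monomial
of lowest weight does not depend on $a$. The terms of lowest weight can
therefore be removed by subtracting an element of the image.
\end{enumerate}

\section*{Introduction}

M.~Khovanov introduced the arc rings $H^n$ in order to extend his link homology
to tangles \cite{Kh1}. He then showed that the center of $H^n$ is the
cohomology ring of the Springer variety $\mathfrak B_{n,n}$, by comparing both
with the cohomology of a union of products of spheres \cite{Kh2}. Each side of
this isomorphism has an odd counterpart. A.~Lauda and H.~Russell \cite{LR}
defined $\OHB$ using anticommuting variables. G.~Naisse \cite{Nai} built
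$OH^n_C$ from the odd functor of P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o
\cite{ORS} and the chronological cobordisms of K.~Putyra \cite{Put}. The
theorem above is the main result of \cite{Nai} (Theorem~2 of its English
summary), published by G.~Naisse and P.~Vaz as \cite[Theorem~4.1]{NV}.
J.~N.~Eberhardt, G.~Naisse and A.~Wilbert \cite{ENW} extended it to all
two-row partitions.

All these proofs pass through the cohomology of a union of tori, which
\cite{ENW} identifies with a real Springer variety. In \cite{Nai}, the
relations are checked by cancelling terms in pairs. Injectivity is deduced
modulo~$2$ from Khovanov's theorem and the basis theorem of \cite{LR}. The
ranks are then compared by means of a distance on matchings, cell
decompositions, Mayer--Vietoris sequences and an identity for Catalan numbers.
The proof below uses no topological space, no reduction modulo~$2$ and no rank
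computation, and it takes only definitions from the papers just cited. It also
constructs preimages, which matters over $\Z$, where an injection between
groups of equal rank need not be onto.

Several ingredients are known, and we reprove them in the form that we need.
The description of the center by compatible families and the map $s$ come from
\cite{Kh2,Nai}, and the relation $x_i^2=0$ is \cite[Lemma~3.6]{LR}. Monomial
bases for the cohomology of Springer varieties go back to \cite{DP,GP}, and to
\cite{LR} in the odd case. Our injectivity argument is an exterior analogue of
one by P.~Eve and N.~Strickland \cite{ES}. The move which unnests two arcs is
Khovanov's, and the reduced matchings of Lemma~\ref{lem:key} are the standard
dotted matchings of H.~Russell and J.~Tymoczko \cite{RT}, who use this move to
find a basis for the homology of $\mathfrak B_{n,n}$. To our knowledge, the new
points are the induction of Lemma~\ref{lem:product} and the observation that,
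on terms of lowest weight, unnesting simply preserves coefficients
(Lemma~\ref{lem:key}). This observation replaces all the topology.

\paragraph{General plan.}
Section~\ref{sec:rings} recalls the rings $OH^n_C$ and computes the few
products that we need. Section~\ref{sec:center} describes the two sides of the
isomorphism and proves the theorem. Section~\ref{sec:further} notes what else
the argument gives, including Khovanov's theorem.

\section{Odd arc rings}\label{sec:rings}

The aim of this section is to write $OH^n_C$ in terms of quotients of a single
exterior algebra. We fix $n$ and put $E=\{1,\dots,2n\}$. Intervals such as
$[1,m]$ are intervals of integers.

\subsection{Crossingless matchings}

Let $B^n$ be the set of crossingless matchings of $E$. We write their arcs as
$(i,j)$ with $i<j$, and $R(a)$ denotes the set of right endpoints of the arcs
of $a$. Call a subset $S\subset E$ \emph{standard} if
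\[ |S\cap[1,m]|\le m/2\qquad\text{for all } m\in E. \]
By the usual matching of parentheses, $a\mapsto R(a)$ is a bijection from $B^n$
onto the standard subsets with $n$ elements.

For $a,b\in B^n$, gluing the mirror image $W(a)$ of $a$ on top of $b$ gives a
collection $W(a)b$ of $|W(a)b|$ circles passing through the points of $E$. Let
$R(a,b)\subset E$ consist of the largest point of each circle. We have
$R(a,b)\subset R(a)\cap R(b)$ and $R(a,a)=R(a)$.

\subsection{Definition of the rings $OH^n_C$}

Let $\Lambda$ be the exterior algebra over $\Z$ on $x_1,\dots,x_{2n}$, and put
\[
\Lambda_{ab}=\Lambda\big/\bigl(x_i-x_j : (i,j)\text{ is an arc of $a$ or of $b$}\bigr),
\qquad \Lambda_a=\Lambda_{aa}.
\]
Thus $\Lambda_{ab}$ is the exterior algebra on the circles of $W(a)b$, with
$x_i$ standing for the circle through $i$. If $f$ belongs to $\Lambda$,
$\Lambda_a$ or $\Lambda_b$, we write $f|_{ab}$ for its image in $\Lambda_{ab}$,
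and we abbreviate $f|_{aa}$ to $f|_a$. The exterior degree is denoted by $p$,
so that $p(x_i)=1$.

As a group, the odd arc ring of \cite{Nai} is the sum over ordered pairs
\[ OH^n_C=\bigoplus_{a,b\in B^n}\Lambda_{ab}, \]
where $v\in\Lambda_{ab}$ has degree $2p(v)+n-|W(a)b|$. On $\Lambda_a$ this
degree is $2p(v)$.

The product of $u\in\Lambda_{ab}$ and $v\in\Lambda_{b'c}$ is zero if
$b\ne b'$. If $b=b'$, one places $W(a)b$ above $W(b)c$ and forms $u\wedge v$ in
the exterior algebra on all the circles. For each arc $(i,j)$ of $b$, a saddle
then replaces this arc and its mirror image by two segments, one joining the
two copies of $i$ and the other the two copies of $j$. The final diagram is
$W(a)c$. A saddle which merges two circles acts by identifying their
generators. A saddle which splits a circle into $\gamma_1$ and $\gamma_2$
replaces its generator by $\gamma_1$ and multiplies on the left by
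$\pm(\gamma_1-\gamma_2)$. The \emph{multiplication rule} $C$ prescribes these
signs and the order of the saddles. The resulting ring is not associative in
general.

\begin{lemma}\label{lem:merge}
For $u\in\Lambda_a$, $v\in\Lambda_{ab}$ and $u'\in\Lambda_b$, the products in
$OH^n_C$ are
\[ uv=u|_{ab}\wedge v,\qquad vu'=v\wedge u'|_{ab}. \]
\end{lemma}

\begin{proof}
In both cases, $n$ saddles turn $n+|W(a)b|$ circles into $|W(a)b|$ circles, so
all of them are merges. A circle through either copy of $i$ is merged into the
circle of $W(a)b$ through $i$. Hence each $x_i$ is sent to $x_i$.
\end{proof}

\section{Odd center of $OH^n_C$ and cohomology of the Springer variety}
\label{sec:center}

We first put the odd center and the odd cohomology in a convenient form, and
then compare them.

\subsection{Odd center of $OH^n_C$}

\begin{definition}
Put $[z,v]=zv-(-1)^{p(z)p(v)}vz$ for $z,v\in OH^n_C$ homogeneous for $p$, and
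extend bilinearly. The \emph{odd center} $\OZ$ is the set of $z$ such that
$[z,v]=0$ for all $v$.
\end{definition}

\begin{proposition}\label{prop:center}
We have
\[
\OZ=\Bigl\{(z_a)\in\bigoplus_{a\in B^n}\Lambda_a \;:\;
z_a|_{ab}=z_b|_{ab}\ \text{ for all } a,b\in B^n\Bigr\},
\]
with the componentwise exterior product. In particular, $\OZ$ is an associative
graded ring which is independent of $C$.
\end{proposition}

\begin{proof}
Let $1_a$ be the unit of $\Lambda_a$. By Lemma~\ref{lem:merge}, for $a\neq b$
the component of $[z,1_a]$ in $\Lambda_{ab}$ is the opposite of that of $z$.
So every element of the odd center lies in $\bigoplus_a\Lambda_a$. For $z=(z_a)$
in this sum and $v\in\Lambda_{ab}$, the same lemma and the graded commutativity
of $\Lambda_{ab}$ give
\[ [z,v]=(z_a|_{ab}-z_b|_{ab})\wedge v. \]
This vanishes for all $v$ exactly when $z_a|_{ab}=z_b|_{ab}$. Finally, the
product on $\bigoplus_a\Lambda_a$ is componentwise by Lemma~\ref{lem:merge},
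and the equations define a graded subring because the quotient maps are ring
homomorphisms preserving $p$.
\end{proof}

\subsection{Odd cohomology of the Springer variety}

Let $\OPol$ be the ring generated by $x_1,\dots,x_{2n}$, of degree $2$, with
relations $x_ix_j=-x_jx_i$ for $i\ne j$. For $I=\{i_1<\dots<i_q\}\subset E$,
define $\epsilon^I_r$ to be the part of degree $2r$ of the product
\begin{equation}\label{eq:gen}
(1+x_{i_1})(1-x_{i_2})\cdots\bigl(1+(-1)^{q-1}x_{i_q}\bigr)
=\sum_{r\ge0}\epsilon^I_r .
\end{equation}

\begin{definition}[\cite{LR}]
We put $\OHB=\OPol/OI_n$, where $OI_n$ is the left ideal generated by the
$\epsilon^I_r$ with $r>2n-|I|$.
\end{definition}

Since $\epsilon^I_r=0$ for $r>|I|$, these are the generators used in
\cite{Nai}, where the range is written $|I|=n+k$ and $n-k<r\le n+k$ with
$1\le k\le n$.

\begin{lemma}\label{lem:squares}
The ideal $OI_n$ contains every $x_i^2$. It is two-sided, and $\OHB$ is the
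quotient of $\Lambda$ by the ideal generated by the $\epsilon^I_r$ with
$r>2n-|I|$.
\end{lemma}

\begin{proof}
Write $\epsilon^E_1=L+y+M$, where $y=\pm x_i$, and where $L$ and $M$ collect
the terms of index less than $i$ and greater than $i$. Removing $i$ from $E$
changes the signs of the variables after $x_i$, so
$\epsilon^E_2-\epsilon^{E\setminus\{i\}}_2=2LM+Ly+yM$. As $Ly=-yL$, the ideal
$OI_n$ contains
\[
(2L+y)\,\epsilon^E_1-\epsilon^E_2+\epsilon^{E\setminus\{i\}}_2
=y^2+2L^2=x_i^2+2\sum_{j<i}x_j^2 .
\]
Induction on $i$ gives $x_i^2\in OI_n$. These squares are central in $\OPol$,
and the quotient by them is $\Lambda$. In $\Lambda$, a left ideal with
homogeneous generators is two-sided.
\end{proof}

\subsection{Isomorphism between $\OZ$ and $\OHB$}

By Proposition~\ref{prop:center}, there is a homomorphism of graded rings
\[ s_0:\Lambda\longrightarrow\OZ,\qquad f\longmapsto(f|_a)_{a\in B^n}. \]
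It sends $x_i$ to the sum, over all $a$, of the circle of $W(a)a$ through $i$.
The rest of this section proves the following statement.

\begin{theorem}\label{thm:main}
The map $s_0$ induces an isomorphism of graded rings $s:\OHB\to\OZ$.
\end{theorem}

\subsubsection{Definition of the homomorphism $s$}

We say that an element of $\Lambda_a$ has \emph{length at most $d$} if it has
no component of exterior degree greater than $d$.

\begin{lemma}\label{lem:product}
Let $a\in B^n$ and $I\subset E$, and let $K\subset E$ be an interval which is a
union of arcs of $a$. Any product $\prod_{i\in I\cap K}(1\pm x_i)$, taken in
increasing order with alternating signs, has length at most $|K\setminus I|$ in
$\Lambda_a$.
\end{lemma}

\begin{proof}
We use induction on $|K|$, the empty case being clear. Let $(i,j)$ be the arc
starting at the first point of $K$. Then $K$ consists, in order, of $i$, an
interval $K'$, $j$ and an interval $K''$, and both $K'$ and $K''$ are unions of
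arcs. By induction, the factors indexed by $K'$ have a product $P$ of length at
most $d=|K'\setminus I|$, and those indexed by $K''$ have a product of length at
most $|K''\setminus I|$.

If $i$ or $j$ is not in $I$, there is at most one further factor, while
$|K\setminus I|\ge d+|K''\setminus I|+1$. The bound follows.

Suppose that $i,j\in I$, and write the first factor as $1+u$, with
$u=\pm x_i=\pm x_j$. As $|K'|$ is even, the number $|K'|-d$ of factors in $P$
has the parity of $d$. The factor indexed by $j$ is therefore $1-(-1)^du$.
Since $uPu=0$,
\[ (1+u)\,P\,\bigl(1-(-1)^du\bigr)=P+uP-(-1)^dPu. \]
If $P_d$ is the component of $P$ of exterior degree $d$, the component of
exterior degree $d+1$ of this expression is $uP_d-(-1)^dP_du=0$. So it has
length at most $d$, and the bound follows again.
\end{proof}

Taking $K=E$ and comparing with \eqref{eq:gen}, we get $\epsilon^I_r|_a=0$ for
all $a$ whenever $r>2n-|I|$. By Lemma~\ref{lem:squares}, $s_0$ thus induces a
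homomorphism of graded rings $s:\OHB\to\OZ$.

\subsubsection{Injectivity of the homomorphism $s$}

For $S\subset E$, let $x_S$ be the product of the $x_i$, $i\in S$, in increasing
order. The \emph{weight} of $S$, or of $x_S$, is $w(S)=\sum_{i\in S}i$. We call
$x_S$ standard if $S$ is standard. The $x_S$ with $S\subset R(a,b)$ form a basis
of $\Lambda_{ab}$, and coefficients in $\Lambda_{ab}$ will always refer to this
basis.

\begin{lemma}\label{lem:lowest}
If $f=\sum_{w(S)\ge m}c(S)\,x_S\in\Lambda$, then
\[
f|_{ab}=\sum_{\substack{S\subset R(a,b)\\ w(S)=m}}c(S)\,x_S
\;+\;(\text{a combination of basis elements of weight}>m).
\]
\end{lemma}

\begin{proof}
To express $x_S|_{ab}$ in the basis, one replaces each index by the largest
point of its circle. If $S\subset R(a,b)$, nothing changes. Otherwise some index
increases, and the result is zero or, up to sign, a basis element of weight
greater than $w(S)$.
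\end{proof}

\begin{lemma}\label{lem:span}
The standard monomials span $\OHB$.
\end{lemma}

\begin{proof}
Suppose that $S$ is not standard, and choose $m$ such that $S'=S\cap[1,m]$ has
$r>m/2$ elements. Put $I=S'\cup[m+1,2n]$. Then $2n-|I|=m-r<r$, so
$\epsilon^I_r=0$ in $\OHB$. Since $S'$ consists of the $r$ smallest elements of
$I$, the sum $\epsilon^I_r$ is $\pm x_{S'}$ plus monomials of greater weight.
Multiplying it on the left by $x_{S\setminus S'}$ expresses $x_S$ as a
combination of monomials of greater weight. We conclude by descending induction
on the weight.
\end{proof}

\begin{proposition}\label{prop:inj}
The homomorphism $s$ is injective, and the standard monomials form a basis of
$\OHB$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, it is enough to show that $s_0(f)\neq0$ for every
nonzero combination $f=\sum c(S)\,x_S\in\Lambda$ of standard monomials. Choose
$S$ of lowest weight with $c(S)\ne0$, and form $R$ by adding to $S$ the $n-|S|$
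largest elements of $E\setminus S$. The set $R$ is standard: either $[1,m]$
contains no added element, or $[m+1,2n]\subset R$ and
$|R\cap[1,m]|=m-n\le m/2$. So $R=R(a)$ for some $a\in B^n$. By
Lemma~\ref{lem:lowest}, the coefficient of $x_S$ in $f|_a$ is $c(S)\neq0$.
\end{proof}

\subsubsection{Surjectivity of the homomorphism $s$}

For $z=(z_a)\in\OZ$, write $z_a=\sum_{S\subset R(a)}c_a(S)\,x_S$. We say that
$z$ has \emph{order at least $m$} if $c_a(S)=0$ for all $a$ whenever $w(S)<m$.

\begin{lemma}\label{lem:key}
Suppose that $z\in\OZ$ has order at least $m$, and let $w(S)=m$. Then $c_a(S)$
takes the same value for all $a\in B^n$ such that $S\subset R(a)$.
\end{lemma}

\begin{proof}
Call a matching $a$ with $S\subset R(a)$ \emph{reduced} if every arc of $a$
which is nested in another one has its right endpoint in $S$. We show that one
can pass from $a$ to a reduced matching without changing the coefficient, and
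that there is only one reduced matching.

Suppose that $a$ has a nested arc $(j,k)$ with $k\notin S$, and let $(i,l)$ be
the innermost arc around it. Replace these two arcs by $(i,j)$ and $(k,l)$. No
other arc separates $(j,k)$ from $(i,l)$, so the result $b$ is crossingless. The
circles of $W(a)b$ are the arcs common to $a$ and $b$, doubled, together with
one circle through $i,j,k,l$. Hence
\[ R(a,b)=R(a)\setminus\{k\}\supset S,\qquad R(b)=R(a,b)\cup\{j\}. \]
By Lemma~\ref{lem:lowest}, the coefficient of $x_S$ is $c_a(S)$ in $z_a|_{ab}$
and $c_b(S)$ in $z_b|_{ab}$. These two elements are equal, so $c_a(S)=c_b(S)$.
As $w(R(b))<w(R(a))$, repeating this move ends at a reduced matching.

Now let $a$ be reduced. For $q\in E$, let $h(q)$ be the number of arcs $(i,l)$
of $a$ with $i\le q<l$. Then
\[ q\in R(a)\iff q\in S\ \text{ or }\ h(q)=0. \]
Indeed, a left endpoint is not in $S$ and has $h(q)>0$, while a right endpoint
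with $h(q)>0$ ends a nested arc and so lies in $S$. But $h(q)$ is the number of
right endpoints minus the number of left endpoints in $[q+1,2n]$. Reading from
right to left, we see that $S$ determines $R(a)$, and hence $a$.
\end{proof}

\begin{proposition}\label{prop:surj}
The homomorphism $s$ is surjective.
\end{proposition}

\begin{proof}
Let $z\in\OZ$ have order at least $m$. For $S$ of weight $m$, let $c(S)$ be the
common value given by Lemma~\ref{lem:key}, or $0$ if no $R(a)$ contains $S$.
Put $f=\sum_{w(S)=m}c(S)\,x_S$. By Lemma~\ref{lem:lowest}, $f|_a$ and $z_a$ have
the same terms of weight at most $m$, for every $a$. So $z-s_0(f)$ has order at
least $m+1$. Every element has order at least $0$, and only $0$ has order at
least $w(E)+1$. After finitely many subtractions we therefore reach $0$.
\end{proof}

Propositions~\ref{prop:inj} and~\ref{prop:surj} prove Theorem~\ref{thm:main}.
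Together with Proposition~\ref{prop:center}, this is the theorem stated in the
summary.

\begin{example}
For $n=2$, the matchings are $a=\{(1,2),(3,4)\}$ and $b=\{(1,4),(2,3)\}$, with
$R(a)=\{2,4\}$, $R(b)=\{3,4\}$ and $R(a,b)=\{4\}$. The odd center consists of
the pairs $(z_a,z_b)$ such that
\[
c_a(\emptyset)=c_b(\emptyset),\qquad
c_a(\{2\})+c_a(\{4\})=c_b(\{3\})+c_b(\{4\}).
\]
Thus $c_a(\{4\})$ and $c_b(\{4\})$ can differ, but they agree once the terms of
lower weight vanish, as Lemma~\ref{lem:key} asserts. The standard monomials
$1,\ x_2,\ x_3,\ x_4,\ x_2x_4,\ x_3x_4$ are sent to the basis
\[
(1,1),\quad(x_2,x_3),\quad(x_4,x_3),\quad(x_4,x_4),\quad
(x_2x_4,x_3x_4),\quad(0,x_3x_4).
\]
\end{example}

\section{Going further}\label{sec:further}

We end with two by-products of the proof.

\subsection{Ranks and coefficients}

By the ballot theorem, there are $\binom{2n}{r}-\binom{2n}{r-1}$ standard sets
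with $r$ elements, for $0\le r\le n$. By Proposition~\ref{prop:inj} and
Theorem~\ref{thm:main}, this is the rank of $\OZ$ in degree $2r$. The total
rank $\binom{2n}{n}$, which \cite{Nai} needs as an input, is here a
consequence. Moreover, we have only divided by $\pm1$, so the theorem and its
proof hold over any commutative ring.

\subsection{The center of $H^n$}

The same argument proves Khovanov's theorem, starting from the presentation
\cite{DP,Tan}
\[
H^*(\mathfrak B_{n,n},\Z)=\Z[X_1,\dots,X_{2n}]\big/\bigl(e_r(I): r>2n-|I|\bigr),
\]
where $e_r(I)$ is the $r$-th elementary symmetric polynomial in the $X_i$,
$i\in I$. Replace $\Lambda$ by $\Z[x_1,\dots,x_{2n}]/(x_i^2)$, so that the
$\Lambda_{ab}$ become the summands of $H^n$, and put $X_i=(-1)^ix_i$. Use
ordinary commutators, and $e_r(I)$ in place of $\epsilon^I_r$. Only two
computations change. The identity in Lemma~\ref{lem:squares} becomes
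\[ X_i^2=X_i\,e_1(E)-e_2(E)+e_2(E\setminus\{i\}). \]
For the relations, the endpoints of an arc $(i,j)$ of $a$ have opposite
parities, so $(1+X_i)(1+X_j)=1$ in $\Lambda_a$. In $\prod_{i\in I}(1+X_i)$ there
remain only the factors indexed by points whose partner is outside $I$, and
there are at most $2n-|I|$ of them. The proofs of injectivity and surjectivity
are unchanged, and we obtain $Z(H^n)\simeq H^*(\mathfrak B_{n,n},\Z)$.

\end{document}
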